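\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\diamond$\par\vspace{1.5ex}}

\title{On hyperelliptic Lefschetz fibrations and harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Siebert--Tian and Fuller that a
hyperelliptic Lefschetz fibration is, after blowing up, a two-fold branched
cover of a blown-up sphere bundle. The covering involution is written down
near the singular fibers, and uniqueness of harmonic maps continues it over
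the rest of the base.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $M$ be a closed, connected, oriented four-manifold. A smooth map
$q:M\to S^2$ is a \emph{symplectic Lefschetz fibration (SLF)} if its critical
points, the \emph{nodes}, lie in distinct fibers, and if near each of them $q$
reads $t=zw$ in complex coordinates compatible with the orientations. The
smooth fibers $F_s=q^{-1}(s)$ are connected surfaces of some genus $g$. The
monodromy around a singular fiber is the Dehn twist along its vanishing cycle,
and the fiber is \emph{reducible} if this cycle separates
\cite[Ch.~8]{gs}. In one case, $g=1$ without irreducible singular fibers, we
take the word ``symplectic'' to include the condition
$[F_s]\neq0$ in $H_2(M,\R)$. It holds whenever the fibers are symplectic for
some symplectic form on $M$, and without it the theorem below is false
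(Remark~\ref{rem}).

Siebert and Tian \cite[Thm.~1.2]{st} proved that a SLF with hyperelliptic
monodromy becomes a two-fold cover of a rational surface after blowing up.
They start from the branch locus. Using the Birman--Hilden theorem \cite{bh}
they lift the monodromy to the spherical braid group, and they realize the
lift by a singular surface in a sphere bundle. A discriminant computation and
a count of word lengths modulo~$4$ show that the class of this surface is
even. The resulting cover is identified with $M$ by Kas' classification
\cite{kas}, and genus one is referred to the classification of Moishezon and
Livn\'e \cite{moishezon}. Independently, Fuller \cite{fuller} built the cover
handle by handle in the relatively minimal case, with Kirby calculus at the
reducible fibers and the Birman--Hilden theorem for the final gluing.
Smith \cite{smith} treated genus two. Closest to the present note is the work
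of Hayano and Sato \cite{hs} on broken fibrations of genus at least three.
They construct an involution on a handle decomposition of $M$, again relying
on \cite{bh}, and pass to the quotient.

We follow Hayano and Sato in obtaining the cover as a quotient. The
simplification lies in the construction of the involution, which for $g\ge2$
becomes a local matter over the base: an involution in the correct homotopy
class extends across any disc of regular values (Lemma~\ref{extend}). The proof
of this takes a few lines. It replaces the Birman--Hilden theorem, Kas'
theorem and the handle decomposition at once, and no braids, group
presentations or Kirby diagrams are needed. Beyond textbook topology and
geometry of surfaces we quote only the classical theorem on harmonic
diffeomorphisms, which involves neither group actions nor fibrations. Analysis
of this kind also underlies \cite{st} and \cite{fuller}, since Kas' theorem
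rests on the Earle--Eells theorem \cite{ee}. Fibers of genus at most one are
treated in the appendix, without any classification theorem.

The ideas being combined here are not new. Earle and Eells \cite{ee} already
used harmonic maps to select preferred maps between surfaces. Deducing
equivariance from uniqueness of harmonic maps is a familiar device in rigidity
theory, see for instance \cite{fw}, and a general comparison of strict and
homotopy actions of finite groups on surfaces is in \cite[\S2.4]{pardon}. The
two models for the involution at a node are the usual ones from the theory of
stable hyperelliptic curves. The use of a geodesic in Lemma~\ref{local} comes
from \cite[Lemma~1.4]{st}, and we repeat the argument.


\section{Hyperelliptic fibrations and involutions}

Let $\Sigma$ be a closed oriented surface of genus $g$ and let $I$ be the deck
involution of a two-fold branched cover $\Sigma\to S^2$. It has $2g+2$ fixed
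points. A SLF is \emph{hyperelliptic} if some smooth fiber has an oriented
identification $\varphi_0:F_{s_0}\to\Sigma$ under which every monodromy is
isotopic to a diffeomorphism commuting with $I$.

All blow-ups are taken in oriented complex charts. An \emph{$S^2$-fibration}
is an iterated blow-up of an $S^2$-bundle over $S^2$. A fiber has \emph{type
$\Lambda_2$} if it arises by blowing up a point of a smooth fiber, and then a
point of the exceptional sphere not on the strict transform of that fiber. It
is then a chain of three spheres with squares $-1,-2,-1$.

\begin{theorem}\label{main}
\textnormal{\cite{st}}\ \ A SLF $q:M\to S^2$ is hyperelliptic if and only if
there is a commutative diagram
\[
\begin{array}{ccccc}
\tilde M&\stackrel{\tilde\kappa}{\longrightarrow}&\tilde P&
\stackrel{\tilde p}{\longrightarrow}&S^2\\[2pt]
{\scriptstyle\sigma}\big\downarrow\phantom{\scriptstyle\sigma}&&
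\phantom{\scriptstyle\rho}\big\downarrow{\scriptstyle\rho}&&\big\|\\[2pt]
M&\stackrel{\kappa}{\longrightarrow}&P&\stackrel{p}{\longrightarrow}&S^2
\end{array}
\qquad\text{with } q=p\circ\kappa
\]
that has the following properties.
\begin{enumerate}
\item $\sigma$ blows up the nodes of the reducible fibers.
\item $\tilde p$ is an $S^2$-fibration whose singular fibers have type
$\Lambda_2$.
\item $\tilde\kappa$ is a two-fold cover branched along a smooth surface
$B\sqcup B_E$. Here $B_E$ consists of disjoint $(-2)$-spheres in fibers of
$\tilde p$, its preimage is the exceptional divisor of $\sigma$, and no
component of $B$ lies in a fiber.
\item $\rho$ collapses each component of $B_E$ to a point, and $P$ is an
orbifold whose singularities are these points, each of type $\C^2/\pm1$.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{quot}. Until then $q$ is assumed to be
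hyperelliptic.

A \emph{marking} of a smooth fiber $F_s$ is a diffeomorphism
$\varphi:F_s\to\Sigma$ which, up to isotopy, is parallel transport along a
path of regular values from $s$ to $s_0$, followed by $\varphi_0$. Two markings
of $F_s$ differ up to isotopy by a monodromy. Hence the homotopy class
$\iota_s$ of $\varphi^{-1}I\varphi$ depends only on $s$, and these classes
correspond under parallel transport.

\begin{definition}\rm
Let $U\subset S^2$ be open. An \emph{admissible involution over $U$} is a
smooth involution $\tau$ of $q^{-1}(U)$ with $q\circ\tau=q$, whose restriction
$\tau_s$ to each smooth fiber lies in $\iota_s$ and is not the identity.
\end{definition}

If the regular values in $U$ form a connected set, it is enough to check the
condition on one fiber, because averaging gives a $\tau$-invariant connection.
We first find admissible involutions near the singular fibers.

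\begin{lemma}\label{local}
Over a small disc $\Delta$ about a critical value there is an admissible
involution which near the node is given by
\begin{equation}\label{models}
\begin{array}{ll}
(z,w)\mapsto(-z,-w)&\text{if the fiber is reducible,}\\[2pt]
(z,w)\mapsto(w,z)&\text{if it is irreducible.}
\end{array}
\end{equation}
\end{lemma}
\pf
Rescale the coordinates so that the chart at the node contains the closed unit
bidisc. Let $\Delta=\{|t|<\varepsilon\}$, $\varepsilon<1/4$, contain no other
critical value. Then $q^{-1}(\Delta)$ is the union of
\[
N=\{|z|,|w|<1,\ zw\in\Delta\}\quad\text{and}\quad
Y=q^{-1}(\Delta)\setminus\{|z|,|w|<\tfrac12\}.
\]
They overlap in two disjoint collars $\{\frac12\le|z|<1\}$ and
$\{\frac12\le|w|<1\}$ of $\partial Y$, with coordinates $(z,t)$ and $(w,t)$.
Fix a real $t_0\in(0,\varepsilon)$ and put $F=F_{t_0}$, $R=F\cap Y$. The map
$Y\to\Delta$ is a proper submersion. A connection that keeps $z$ constant on
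the first collar and $w$ on the second gives a trivialization
$Y=R\times\Delta$ extending these coordinates.

The part of $F$ in the closed unit bidisc is an annulus $A$, with coordinates
$(r,\theta)$ defined by
\[
z=\sqrt{t_0}\,e^{r+i\theta},\qquad w=\sqrt{t_0}\,e^{-r-i\theta}.
\]
Its core $C=\{r=0\}$ is the vanishing cycle. Let $J=\varphi^{-1}I\varphi$ for a
marking $\varphi$ of $F$, and give $F$ a $J$-invariant metric of constant
curvature.

We claim that $C$ is isotopic to a $J$-invariant circle $C'$. If $C$ bounds a
disc, take a small circle about a fixed point of $J$. If $C$ is essential and
$g=1$, take the geodesic in its class through a fixed point. If $C$ is
essential and $g\ge2$, the Dehn twist $T_C$ is a monodromy, so
$T_{J(C)}=JT_CJ^{-1}$ is isotopic to $T_C$. Therefore $J(C)$ is isotopic to $C$
\cite[\S3.3]{fm}, and the unique simple closed geodesic isotopic to $C$
\cite[\S1.2]{fm} is invariant.

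Near $C'$ use coordinates $r$ and $\theta\in\R/2\pi\Z$ proportional to signed
distance from $C'$ and to arc length along it. As an oriented isometry of
order two, $J$ has, for a suitable origin of $\theta$, one of the forms
\[
(r,\theta)\mapsto(r,\theta+\pi),\qquad (r,\theta)\mapsto(-r,-\theta).
\]
Neither form is affected by changing the sign of $r$ or of $\theta$. By isotopy
extension and uniqueness of tubular neighborhoods, we may thus conjugate $J$ by
a diffeomorphism isotopic to the identity so that it has one of these forms on
$A$. There they are the restrictions of the two linear maps in (\ref{models}).

In the first case $C/J$ is a circle in the sphere $F/J$, so $C$ separates. In
the second case $J$ exchanges the sides of $C$. If $C$ separated, the two fixed
points on $C$ would be the only ones, forcing $g=0$. But for $g=0$ we chose
$C'$ free of fixed points. So the two cases are distinguished as in
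(\ref{models}).

Define $\tau$ as the linear map on $N$ and as $J\times\id$ on
$Y=R\times\Delta$. The definitions agree on the collars, by the choice of
trivialization, and $\tau$ is admissible since $\tau_{t_0}=J$.
\qed

To continue $\tau$ we use the following classical result. Existence is due to
Eells and Sampson \cite{es}, uniqueness to Hartman \cite{hartman}, and
invertibility to Sampson \cite{sampson} and Schoen--Yau \cite{sy}. Smooth
dependence is an application of the implicit function theorem \cite{el}.

\begin{theorem}\label{harmonic}
Let $\Sigma$ be a closed oriented hyperbolic surface and $\varphi:F\to\Sigma$ a
diffeomorphism. For each Riemannian metric on $F$ there is exactly one harmonic
map homotopic to $\varphi$, and it is a diffeomorphism. A smooth family of
metrics on $F$ gives a smooth family of maps.
\end{theorem}

\begin{lemma}\label{extend}
Let $g\ge2$, let $\tau$ be an admissible involution over a neighborhood of a
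closed set $K\subset S^2$, and let $D$ be an open disc of regular values. Then
$K$ has an open neighborhood $U$ such that $\tau|_{q^{-1}(U)}$ extends to an
admissible involution over $U\cup D$.
\end{lemma}
\pf
Give $\Sigma$ an $I$-invariant hyperbolic metric. By averaging and a partition
of unity, choose a metric on $M$ that is $\tau$-invariant over some open
neighborhood $U$ of $K$. Trivialize $q$ over $D$ by markings
$\varphi_s:F_s\to\Sigma$, and let $u_s$ be the harmonic diffeomorphism
homotopic to $\varphi_s$. The maps $u_s^{-1}Iu_s$ form an admissible
involution over $D$.

Let $s\in U\cap D$. The map $Iu_s\tau_s$ is harmonic because $I$ and $\tau_s$
are isometries, and it is homotopic to $\varphi_s$ because
$\tau_s\in\iota_s$. By uniqueness it equals $u_s$. Thus
$\tau_s=u_s^{-1}Iu_s$, and the two involutions agree over $U\cap D$.
\qed

\begin{proposition}\label{global}
There is an admissible involution over $S^2$ that agrees with those of
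Lemma~\ref{local} over a neighborhood of the critical values.
\end{proposition}
\pf
For $g\le1$ see the appendix. For $g\ge2$ let $K_0$ be a union of small
disjoint closed discs about the critical values, so that Lemma~\ref{local}
defines $\tau$ over a neighborhood of $K_0$. Cover the rest of $S^2$ by closed
discs $K_1,\dots,K_n$ of regular values. For $j=1,\dots,n$ in turn, apply
Lemma~\ref{extend} with $K=K_0\cup\dots\cup K_{j-1}$ and $D$ slightly larger
than $K_j$.
\qed


\section{Structure of the quotient}\label{quot}

It remains to read off the diagram from the involution.
\vspace{1.5ex}

\noindent{\em Proof of Theorem~\ref{main}.}\ \
Let $q$ be hyperelliptic and take $\tau$ from Proposition~\ref{global}. Shrink
the discs $\Delta$ so that over them $\tau$ is the involution of
Lemma~\ref{local}, whose notation we keep. Let $\sigma:\tilde M\to M$ blow up
the nodes of the reducible fibers in the coordinates $(z,w)$. Then $\tau$
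lifts to $\tilde M$, and we put
\[
P=M/\tau,\qquad \tilde P=\tilde M/\tau,
\]
with the induced maps. The diagram commutes. Over a regular value the fiber
$F_s/\tau_s$ is a sphere, since it is a closed oriented surface with first
real cohomology $H^1(F_s,\R)^{\tau_s}\simeq H^1(\Sigma,\R)^I=0$. Off the fixed
set $\tilde P$ inherits a smooth structure from $\tilde M$. We now give charts
along the fixed set.

\vspace{1ex}\noindent{\em Away from the nodes.}
At a fixed point that is not a node, $d\tau$ is $\pm1$ on the tangent plane of
the fiber. The sign $+1$ would give $d\tau=\id$, hence $\tau=\id$. So these
fixed points form a surface transverse to the fibers. Choose a
$\tau$-invariant metric on the fibers of $M\setminus\{\text{nodes}\}$. Near the
node of an irreducible fiber we require it to be $|d(z-w)|^2$ on the cone
$|z-w|<|z+w|$. Geodesic normal coordinates in the fibers, centered on the fixed
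surface, give oriented complex charts $(v,t)$, where $t$ is a coordinate on the
base and $\tau(v,t)=(-v,t)$. The function $v$ is unique up to a factor
$e^{i\alpha(t)}$, so the pairs $(v^2,t)$ are compatible charts on $\tilde P$.
In them $\tilde\kappa$ is a two-fold branched cover and $\tilde p$ is a
submersion.

\vspace{1ex}\noindent{\em At the node of an irreducible fiber.}
Here $\tau(z,w)=(w,z)$, and $(z+w,zw)$ is a chart on the quotient. It is
compatible with the previous charts, in which we may take $v=z-w$, because
$v^2=(z+w)^2-4zw$. The map $\tilde p$ is the second coordinate, so it is a
submersion here too. In the equivalent chart $(z+w,v^2)$ the map
$\tilde\kappa$ is the branched cover $(z+w,v)\mapsto(z+w,v^2)$.

The fixed points considered so far map to a closed surface $B\subset\tilde P$,
oriented by these charts. It meets every fiber in a finite set.

\vspace{1ex}\noindent{\em At a reducible fiber.}
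Let $x$ be the affine coordinate on $\PP^1$. Blow up $\Delta\times\PP^1$ at
$t=x=0$, which makes $a=t/x$ a map to $\PP^1$. Then blow up the point
$a=\infty$ of the exceptional sphere, which does the same for $y=at$. The
result $Z\to\Delta$ has central fiber of type $\Lambda_2$, with $(-2)$-sphere
$\Gamma=\{x=y=0\}$. It is the union of the open set $Z'=\{|x|,|y|<1\}$, which
is covered by the charts $(x,a)$ and $(y,1/a)$, and of the two disjoint sets
\begin{equation}\label{caps}
\{|x|\ge\tfrac14\},\qquad\{|y|\ge\tfrac14\}.
\end{equation}
The coordinates $(x,t)$ and $(y,t)$ identify each of the latter with the
product of a closed disc in $\PP^1$ and $\Delta$.

Map $\sigma^{-1}(N)$ to $Z'$ by
\[
t=zw,\qquad x=z^2,\qquad a=w/z,\qquad y=w^2 .
\]
In the two standard charts of the blow-up this map reads
$(z,a)\mapsto(z^2,a)$ and $(w,1/a)\mapsto(w^2,1/a)$. It is therefore the
quotient by $\tau$, and a two-fold cover branched along $\Gamma$, with the
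exceptional sphere of $\sigma$ lying over $\Gamma$. This supplies the remaining
charts of $\tilde P$.

The other piece $Y/\tau$ is a bundle over $\Delta$. Its fiber $R/J$ is a sphere
minus an open annulus, that is, a pair of discs, and its two collars have
coordinates $(x,t)$ and $(y,t)$. A parametrization of a collar of a disc
extends to a parametrization of the whole disc. Do this in one fiber, and
transport the result by a connection keeping $x$ and $y$ constant on their
collars. This identifies $Y/\tau$ with the two sets (\ref{caps}), compatibly
with the map to $Z'$. Hence $\tilde p^{-1}(\Delta)\simeq Z$ over $\Delta$,
preserving orientations.

\vspace{1ex}
Blowing each $Z$ down to $\Delta\times\PP^1$ turns $\tilde p$ into a proper
submersion with fiber $S^2$, so into an $S^2$-bundle. This proves (2).
Statement (1) holds by definition, and (3) holds with $B_E$ the union of the
spheres $\Gamma$. Finally $\rho$ collapses each $\Gamma$ to the vertex of
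$N/\pm1$ and is one-to-one elsewhere, which is (4).

Conversely, let a diagram be given. The deck involution of $\tilde\kappa$
preserves the orientation and each smooth fiber of $q$. Parallel transport for
an invariant connection commutes with it, so every monodromy has a
representative that does. On a general fiber the involution is oriented,
non-trivial by (3), and has quotient a sphere by (2). It is therefore conjugate
to $I$, as a two-fold cover of the sphere is determined by its branch points.
Thus $q$ is hyperelliptic.
\qed

\begin{remark}\label{rem}\rm
1)\ \ For $g\ge2$ we never used that the base is a sphere. The same proof works
over any closed connected oriented surface, and $\tilde P$ is then a blow-up of
an $S^2$-bundle over that surface.\\[1ex]
2)\ \ The condition on the fiber class made in the introduction excludes no
fibration for which the diagram exists. Indeed, suppose it exists and that
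there are no irreducible singular fibers. Then $\sigma(\tilde\kappa^{-1}(B))$
misses the nodes, and so is transverse to all fibers by the argument above. It
is thus an unbranched cover of $S^2$ and contains a section, whence
$[F_s]\ne0$ in $H_2(M,\R)$. The torus bundle $S^1\times S^3\to S^2$ coming from
the Hopf map has trivial monodromy and violates this condition.
\qed
\end{remark}


\section*{Appendix: Fibers of genus zero and one}
\addcontentsline{toc}{section}{Appendix: Fibers of genus zero and one}

We prove Proposition~\ref{global} for $g\le1$. As before, Lemma~\ref{local}
defines $\tau$ over a neighborhood of $K_0$, and we choose a metric on $M$ that
is $\tau$-invariant over $K_0$. This makes the smooth fibers Riemann surfaces.
A sphere with two distinct marked points, or a torus with one, has exactly one
non-trivial holomorphic involution fixing the marked points. It is
$\zeta\mapsto-\zeta$ in a uniformizing coordinate, and it varies smoothly in
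smooth families because uniformization does \cite{ab}.

The fixed points of $J$ in $R$ give sections over $K_0$ that are fixed by
$\tau$. Over each disc of $K_0$ take both of them if $g=0$, and one of them if
$g=1$. It suffices to extend these to two disjoint sections, respectively one
section, over $S^2$. The holomorphic involutions fixing the extended sections
then agree with $\tau$ over $K_0$ by uniqueness, and they extend it. The
extension is admissible: check this on a fiber over $K_0$ or, if $K_0$ is
empty, note that for $g\le1$ all conjugates of $I$ are homotopic. Continuous
sections can be smoothed, so we are left with a problem in obstruction theory
over $S^*=S^2\setminus\operatorname{int}K_0$.

For $g=0$ there is no obstruction, since the space of ordered pairs of distinct
points of a sphere is simply connected.

Let $g=1$. The section extends over the complement of a small open disc
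$D\subset S^*$. In a trivialization $\bar D\times F$ its boundary values define
a class $e\in H=H_1(F,\Z)$. Let $\mathcal H$ be the local system with fiber $H$
and let $V\subset H$ be generated by all vanishing cycles. By Poincar\'e
duality and the Picard--Lefschetz formula, the only obstruction is the image of
$e$ in
\[
H^2(S^*,\partial S^*;\mathcal H)\ \simeq\ H_0(S^*;\mathcal H)\ =\ H/V .
\]

Suppose first that $V=0$. Then there are no irreducible singular fibers, so
$[F]\neq0$ in $H_2(M,\R)$. The space $M^\circ=q^{-1}(S^2\setminus D)$ has the
homotopy type of $F$ with discs attached along vanishing cycles, so
$H_1(M^\circ,\Z)=H$. In this group let $\lambda$ be the class of
$\partial D\times\{\mathrm{pt}\}$. The section shows that $\lambda+e=0$. Some
closed oriented surface in $M$ has intersection number $m\ne0$ with $F$, and
removing discs about the intersection points shows that $m\lambda=0$. As $H$ is
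torsion free, $e=0$.

Now suppose that $V\ne0$. We show that $V=H$. Otherwise there are a prime
$\ell$ and a basis of $H$ with $V\subset\Z\oplus\ell\Z$. Let
$G=\Gamma_0(\ell)\subset\mathrm{SL}_2(\Z)$ be the group of matrices with lower
left entry divisible by $\ell$. A non-zero vanishing class is primitive, so it
is the first column of a matrix in $G$. Its Dehn twist therefore acts on $H$ by
a $G$-conjugate of $T$, the right-handed twist along the first basis vector.
Since the total monodromy is trivial, a non-empty product of $G$-conjugates of
$T$ equals $1$. So $T$ has finite order in the abelianization of $G$. On the
other hand, the quotient $X$ of the upper half plane by $G$ is a closed
oriented surface with two punctures, the cusps $0$ and $\infty$. The natural
homomorphism $G\to H_1(X,\Z)$ sends $T$ to a loop about one puncture, which has
infinite order. This is a contradiction.

In both cases the obstruction vanishes.
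\qed


\begin{thebibliography}{99}

\bibitem{ab} L.~Ahlfors, L.~Bers: \emph{Riemann's mapping theorem for variable
metrics}, Ann.\ of Math.\ 72 (1960), 385--404.

\bibitem{bh} J.~Birman, H.~Hilden: \emph{On isotopies of homeomorphisms of
Riemann surfaces}, Ann.\ of Math.\ 97 (1973), 424--439.

\bibitem{ee} C.~Earle, J.~Eells: \emph{A fibre bundle description of
Teichm\"uller theory}, J.\ Differential Geom.\ 3 (1969), 19--43.

\bibitem{el} J.~Eells, L.~Lemaire: \emph{Deformations of metrics and associated
harmonic maps}, Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.\ 90 (1981), 33--45.

\bibitem{es} J.~Eells, J.~H.~Sampson: \emph{Harmonic mappings of Riemannian
manifolds}, Amer.\ J.\ Math.\ 86 (1964), 109--160.

\bibitem{fm} B.~Farb, D.~Margalit: \emph{A primer on mapping class groups},
Princeton Univ.\ Press 2012.

\bibitem{fw} B.~Farb, S.~Weinberger: \emph{Isometries, rigidity and universal
covers}, Ann.\ of Math.\ 168 (2008), 915--940.

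\bibitem{fuller} T.~Fuller: \emph{Hyperelliptic Lefschetz fibrations and
branched covering spaces}, Pacific J.\ Math.\ 196 (2000), 369--393.

\bibitem{gs} R.~Gompf, A.~Stipsicz: \emph{4-manifolds and Kirby calculus},
Amer.\ Math.\ Soc.\ 1999.

\bibitem{hartman} P.~Hartman: \emph{On homotopic harmonic maps}, Canad.\ J.\
Math.\ 19 (1967), 673--687.

\bibitem{hs} K.~Hayano, M.~Sato: \emph{Four-manifolds admitting hyperelliptic
broken Lefschetz fibrations}, arXiv:1110.0161.

\bibitem{kas} A.~Kas: \emph{On the handlebody decomposition associated to a
Lefschetz fibration}, Pacific J.\ Math.\ 89 (1980), 89--104.

\bibitem{moishezon} B.~Moishezon: \emph{Complex surfaces and connected sums of
complex projective planes}, Lecture Notes in Math.\ 603, Springer 1977.

\bibitem{pardon} J.~Pardon: \emph{Smoothing finite group actions on
three-manifolds}, arXiv:1901.11127.

\bibitem{sampson} J.~H.~Sampson: \emph{Some properties and applications of
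harmonic mappings}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 11 (1978), 211--228.

\bibitem{sy} R.~Schoen, S.-T.~Yau: \emph{On univalent harmonic maps between
surfaces}, Invent.\ Math.\ 44 (1978), 265--278.

\bibitem{st} B.~Siebert, G.~Tian: \emph{On hyperelliptic $C^\infty$-Lefschetz
fibrations of four-manifolds}, Commun.\ Contemp.\ Math.\ 1 (1999), 255--280;
arXiv:math/9903006.

\bibitem{smith} I.~Smith: \emph{Lefschetz fibrations and the Hodge bundle},
Geom.\ Topol.\ 3 (1999), 211--233.

\end{thebibliography}
\end{document}
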